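\documentclass[oribibl]{llncs}
\usepackage{amsmath, amssymb, cite}
\usepackage[margin=1in]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Tight Bounds for Minors of Damaged Grids in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $d\ge3$, deleting $m$ vertices from a $d$-dimensional grid of side length $n$ leaves a $d$-dimensional grid minor of side length $\Omega(\min\{n,n^d/m\})$. This is optimal, and closes a polynomial gap left by Eppstein. For the $d$-dimensional hypercube, we show that a hypercube minor of dimension $d-1$ survives any $c2^d/d^7$ deletions, where the previous bound was linear in $d$. When a fraction $\epsilon\ge d^{-0.99}$ of the vertices is deleted, the worst-case loss of dimension is $\Theta(\log d+\epsilon^2d)$.
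\end{abstract}

\pagestyle{plain}

\section{Introduction}

How many vertices must be removed from an $n\times n\times n$ grid before it stops containing a cubical grid of comparable size as a minor?\footnote{A graph $H$ is a \emph{minor} of $G$ if it has a \emph{model} in $G$: a family of disjoint connected vertex sets $B_x$, one for each vertex $x$ of $H$, with an edge of $G$ between $B_x$ and $B_y$ whenever $xy$ is an edge of $H$. The sets $B_x$ are the \emph{branch sets}. The minor is \emph{shallow}, of \emph{depth} $\lambda$, if each branch set induces a subgraph of radius at most $\lambda$.} At least $\Omega(n)$ deletions are needed, because with fewer most of the axis-parallel planes remain intact. A large multiple of $n^2$ deletions is enough, because these can cut the grid into small pieces. Eppstein~\cite{Epp} studied this problem for a grid of dimension $d$ and side length $n$ with $m$ damaged vertices. He solved it for $d=2$. For larger $d$ he showed that the side length of the largest $d$-dimensional grid minor that must survive lies between
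$$\Omega\bigl(\min\{n,(n^d/m)^{1/(d-1)}\}\bigr)\qquad\text{and}\qquad O\bigl(\min\{n,n^d/m\}\bigr).$$
He also left open the upper bounds for shallow minors in higher dimensions and for minors of hypercubes.

In the plane, such questions are questions about connectivity: in any class of graphs that excludes a minor, treewidth is proportional to the side length of the largest square grid minor~\cite{DemHaj}. This approach fails in three dimensions. The $n\times n\times n$ grid contains a subdivision of a cubic expander with $\Theta(n^2)$ vertices~\cite{KolBar}. That subgraph has treewidth proportional to that of the whole grid, but it has too few vertices of degree three to contain a cubical grid minor of side length more than $O(n^{2/3})$. Bagchi, Bhargava, Chaudhary, Eppstein, and Scheideler~\cite{Bag} showed that a damaged network retains a large subnetwork with nearly its original expansion, and expanders contain all sufficiently small graphs as minors~\cite{ChuNim,Kri}. The expansion of a grid is only $O(1/n)$, however, so this method also loses a polynomial factor.

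The problem is closely related to the reconfiguration of faulty parallel computers. There one seeks an \emph{embedding} of an ideal network into a damaged one, mapping vertices to vertices and edges to paths between the images of their endpoints. We measure an embedding by its \emph{load}, the largest number of vertices with the same image, and its \emph{congestion}, the largest number of paths through a vertex. If the paths must also have bounded length, then a square grid tolerates only a bounded number of worst-case faults~\cite{Kak}, while a $d$-dimensional hypercube tolerates $d^{O(1)}$ of them~\cite{AieLei,BruCypSor}. With redundant computation, an $n\times n$ grid tolerates $n^{1-\epsilon}$ faults~\cite{ColMagSit}.

Here we prove that Eppstein's upper bound is the correct answer in every fixed dimension. Thus a grid minor of linear side length survives any $O(n^{d-1})$ deletions, and up to a constant factor no form of damage is worse than cutting the grid into pieces. The main step is to embed the entire grid into its damaged copy with load two and constant congestion. We do not try to bend the grid around the damage. We cut out a family of cubes of different sizes, translate them to new places, and repeat this for the damage that they meet there. All of the severed edges are then reconnected at once, so that the congestion does not accumulate over the different scales. We also extend Eppstein's upper bound for shallow minors to all dimensions, which shows that long paths are unavoidable in this construction.

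For the hypercube $Q_d$, Eppstein found a $Q_{d-1}$ minor in the presence of $d/2$ damaged vertices. We find one in the presence of $c2^d/d^7$ damaged vertices, for an absolute constant $c>0$. When the damaged fraction $\epsilon$ is at least $d^{-1+\eta}$, for any fixed $\eta>0$, we show that the worst-case loss of dimension is $\Theta(\log d+\epsilon^2d)$. In particular, hypercubes behave differently from grids of bounded dimension. Their hypercube minors of linear size can be destroyed by far fewer than the $\Theta(2^d/\sqrt d)$ deletions needed to bisect them.

We write $[n]=\{0,\dots,n-1\}$, and use $[n]^d$ for the grid graph on this vertex set, so that $Q_d=[2]^d$. The Cartesian product of graphs is denoted by $\square$, and logarithms are binary. Constants in $O$-notation may depend on $d$ in Sections~\ref{sec:embed}--\ref{sec:shallow}, and are absolute in Sections~\ref{sec:light} and~\ref{sec:heavy}.

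\section{Grid embeddings}
\label{sec:embed}

Throughout this section $d\ge2$, $n$ is a power of two, $G=[n]^d$ has vertex set $V$, and the set $D$ of damaged vertices satisfies
$$|D|\le\frac{\delta}{4}\,n^{d-1},\qquad\text{where}\qquad\delta=\frac{1}{d\,2^{d+4}}.$$
The \emph{dyadic cubes} are $V$ and the subgrids obtained from it by recursive division into $2^d$ equal cubes. Any two of them are nested or disjoint. The \emph{area} of a cube $R$ of side length $r$ is $a(R)=r^{d-1}$. Its \emph{surface} consists of those of its vertices that have a neighbor in $\mathbb Z^d\setminus R$. There are at most $2d\,a(R)$ surface vertices, and at most $2d\,a(R)$ outside neighbors. We call the face $x_1=0$ of $G$ the \emph{floor}. A dyadic cube $R$ that meets the floor contains exactly $a(R)$ floor vertices.

A dyadic cube $R$ is \emph{heavy} if $|D\cap R|\ge\delta\,a(R)$. A \emph{hole} is a maximal heavy cube, and a vertex is \emph{safe} if it lies in no hole. These definitions have two immediate consequences.
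\begin{itemize}
\item The holes are disjoint, they cover $D$, and their total area is at most $|D|/\delta\le n^{d-1}/4$.
\item If a dyadic cube $R$ contains a safe vertex, then $|D\cap R|<\delta\,a(R)$. Every hole that meets $R$ is properly contained in $R$, and these holes have total area at most $a(R)$.
\end{itemize}

A multiset $T$ of vertices is \emph{$c$-thin} if $|T\cap R|\le c\,a(R)$ for every dyadic cube $R$, counting with multiplicity. For instance, the floor is $1$-thin. A map $f:V\to V$ \emph{breaks} an edge $xy$ if $f(x)$ and $f(y)$ are not adjacent. Its multiset of \emph{loose ends} contains one copy of $f(x)$ and one copy of $f(y)$ for each broken edge $xy$.

\begin{lemma}
\label{lem:move}
There is a map $f$ from $V$ to the safe vertices, with at most two preimages per vertex, whose multiset of loose ends is $24d^2$-thin.
\end{lemma}

\begin{proof}
We give each hole two \emph{spares}, which are dyadic cubes of the same size as the hole. We choose the spares one at a time, from largest to smallest. The holes and the spares already chosen cover at most $3n^{d-1}/4$ floor vertices, so some floor vertex $v$ is uncovered. Let the next spare be the dyadic cube of the required size that contains $v$. The earlier spares are at least as large and do not contain $v$, so they are disjoint from it. Thus the spares are pairwise disjoint, and each contains a safe floor vertex. In particular, a hole that meets a spare is properly contained in it.

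Let $U$ be the union of the holes. Let $\sigma,\tau:U\to V$ translate each hole onto its first and second spare, respectively. These maps are injective and have disjoint images. For $x\in V$, form the sequence
$$x_0=x,\quad x_1=\sigma(x_0),\quad x_2=\tau(x_1),\quad x_3=\tau(x_2),\quad\dots,$$
stopping at the first safe term, and let $f(x)$ be that term. The sequence is finite because the holes that it visits strictly decrease in size. Suppose that $x,y\in U$ and $\tau^i\sigma(x)=\tau^j\sigma(y)$ with $i\le j$. Then $\sigma(x)=\tau^{j-i}\sigma(y)$, which forces $i=j$ and $x=y$. So $f$ is injective on $U$. It is the identity outside $U$, and hence every vertex has at most two preimages.

Let $Z$ be the set of safe vertices that are adjacent to a hole or lie on the surface of a spare. We claim that $f(x)\in Z$ whenever $xy$ is broken. As long as $x_j$ and $y_j$ lie in a common hole, they undergo the same translation and remain adjacent. Consider the first $j$ for which they do not lie in a common hole. If $x_j$ is safe, then $y_j$ is in a hole, because the edge is broken, and so $f(x)=x_j\in Z$. Otherwise $x_j$ lies on the surface of its hole, and $x_{j+1}$ lies on the surface of a spare. Any hole containing $x_{j+1}$ is inside this spare, so $x_{j+1}$ is on the surface of that hole as well. Continuing in this way, we find that $f(x)$ lies on the surface of a spare.

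Now let $R$ be a dyadic cube that meets $Z$. Every vertex of $Z\cap R$ is on the surface of $R$, or adjacent to a hole inside $R$, or on the surface of a spare inside $R$. The holes inside $R$ have total area at most $a(R)$. So do the spares inside $R$, because they are disjoint and meet the floor. Therefore $|Z\cap R|\le6d\,a(R)$. Each vertex occurs at most $4d$ times as a loose end, and the lemma follows.
\end{proof}

The paths that repair the broken edges will be allowed to pass through holes, as long as they avoid $D$. For $S\subseteq V\setminus D$, let $\partial S$ be the number of edges of $G-D$ that leave $S$. The next lemma shows that the damage cannot trap many loose ends behind a small cut. Its proof adapts the usual dyadic argument for Gustin's boxing inequality~\cite{Gus}. The \emph{canonical path} from $x$ to $y$ is the shortest path that corrects the coordinates in the order $1,\dots,d$.

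\begin{lemma}
\label{lem:cut}
Let $T$ be a $c$-thin multiset of safe vertices. If $S\subseteq V\setminus D$ and $|S|\le n^d/2$, then $|T\cap S|\le2^{d+3}c\,\partial S$.
\end{lemma}

\begin{proof}
Call a dyadic cube \emph{mixed} if the density $\theta$ of $S$ in it satisfies $2^{-d-1}<\theta\le1/2$. For each $x\in S$, the smallest dyadic cube that contains $x$ and has density at most $1/2$ is mixed, because one of its children has density greater than $1/2$. So the maximal mixed cubes are disjoint and cover $S$.

Let $R$ be one of these cubes, of side length $r$, and suppose that it meets $T$. Each edge lies on at most $r^{d+1}$ canonical paths between vertices of $R$. Therefore at least $\theta(1-\theta)r^{2d}/r^{d+1}\ge2^{-d-2}a(R)$ edges join $R\cap S$ to $R\setminus S$. Since $R$ contains a safe vertex, at most $2d\delta\,a(R)=2^{-d-3}a(R)$ of these edges end in $D$. Thus $R$ contains at least $2^{-d-3}a(R)$ of the edges counted by $\partial S$, and at most $c\,a(R)$ elements of $T$. Summing over $R$ gives the result.
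\end{proof}

We also need a standard rounding argument of Beck and Fiala~\cite{BecFia}, which was applied to routing by Karp et al.~\cite{Kar}.

\begin{lemma}
\label{lem:round}
Suppose that each of finitely many requests has a probability distribution on a finite set of options, that each option is a multiset of at most $s$ resources, and that the expected total use of each resource is at most $b$. Then one option may be chosen for each request so that each resource is used at most $b+2s$ times.
\end{lemma}

\begin{proof}
Suppose that $t>0$ options are fractional, meaning that their probabilities are strictly between zero and one. At most $t/2$ requests have fractional options. Call a resource critical if it occurs more than $2s$ times in the fractional options. Fewer than $t/2$ resources are critical. So there is a nonzero perturbation of the fractional probabilities that preserves the total probability of each request and the expected use of each critical resource. Follow it until another probability becomes zero or one, and repeat. The use of a resource does not change while it is critical, and grows by at most $2s$ afterwards.
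\end{proof}

\begin{theorem}
\label{thm:embed}
Let $d\ge2$ be fixed, let $n$ be a power of two, and let $D$ be a set of at most $\delta n^{d-1}/4$ vertices of $G=[n]^d$. Then $G$ has an embedding into $G-D$ with load at most two and congestion $O(1)$.
\end{theorem}

\begin{proof}
Map the vertices by the function $f$ of Lemma~\ref{lem:move}. Let $T$ be its multiset of loose ends, which is $c$-thin for $c=24d^2$. The unbroken edges are mapped to single edges, and contribute at most $4d$ to the congestion. To repair the broken edges, we lead their loose ends to a well-connected part of the floor and then join them in pairs.

For a floor vertex $w$ and any $z\in V$, the canonical path from $w$ to $z$ lies in the union of the lines
$$\ell_i(w,z)=\{(z_1,\dots,z_{i-1},t,w_{i+1},\dots,w_d):t\in[n]\},\qquad 1\le i\le d.$$
Say that $w$ \emph{sees} $z$ if all of these lines avoid $D$. When $w$ and $z$ are uniformly random, $\ell_i(w,z)$ is uniform among the $n^{d-1}$ lines in direction $i$. So $w$ fails to see $z$ with probability at most $d\delta/4\le1/16$. By Markov's inequality, at least three quarters of the floor vertices see at least three quarters of $V$. Let $W$ be the set of safe floor vertices with this property. Since at most a quarter of the floor lies in holes, $|W|\ge n^{d-1}/2$.

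Put $\kappa=2^{d+4}c$. We claim that every $S\subseteq V\setminus D$ satisfies
$$|T\cap S|\le\kappa\,(\partial S+|W\cap S|).$$
For $|S|\le n^d/2$ this follows from Lemma~\ref{lem:cut}. Otherwise, apply that lemma to $V\setminus(S\cup D)$ and the $1$-thin set $W$. It gives $|W\setminus S|\le2^{d+3}\partial S$, and therefore
$$|T|\le cn^{d-1}\le2c|W|\le2c\,(|W\cap S|+2^{d+3}\partial S),$$
proving the claim. By the integral max-flow min-cut theorem, we can give each element of $T$ a path to $W$ in $G-D$, so that at most $\kappa$ paths use any edge and at most $\kappa$ end at any vertex of $W$. These paths have congestion at most $(2d+1)\kappa$.

Each broken edge has now become a request to connect two vertices $w,w'\in W$. Following Valiant and Brebner~\cite{ValBre}, we connect them through a random intermediate vertex. Choose $z$ uniformly from the at least $n^d/2$ vertices seen by both $w$ and $w'$, and let this option use the $2d$ lines $\ell_i(w,z)$ and $\ell_i(w',z)$ as its resources. A given line in direction $i$ equals $\ell_i(w,z)$ for exactly $n^d$ pairs $(w,z)$ with $w$ on the floor, and each $w$ occurs at most $\kappa$ times in the requests. So the expected use of each line is at most $2\kappa$. By Lemma~\ref{lem:round}, the intermediate vertices can be chosen so that each line is used at most $2\kappa+4d$ times. The resulting canonical paths avoid $D$ and have congestion at most $d(2\kappa+4d)$. Finally, for each broken edge, concatenate its four paths and shorten the resulting walk to a path.
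\end{proof}

\section{Grid minors}
\label{sec:minor}

In three or more dimensions, constant congestion can be removed at the cost of a constant change of scale. We make this precise in two steps.

\begin{lemma}
\label{lem:product}
If $H$ has an embedding into $F$ with load and congestion at most $c$, then $H$ is a minor of $F\square K_{5c}$.
\end{lemma}

\begin{proof}
A \emph{segment} is a pair consisting of a path of the embedding and one of its edges. Each vertex of $F$ is incident to at most $2c$ segments, so we may greedily color the segments with $4c$ colors in such a way that segments with a common endpoint have different colors. Use $c$ further colors for the vertices of $H$, giving different colors to vertices with the same image. Represent a vertex with image $v$ and color $i$ by $(v,i)$, and a segment on the edge $uv$ with color $i$ by the edge from $(u,i)$ to $(v,i)$. These representatives are disjoint, and consecutive ones along each path are joined by an edge within a copy of $K_{5c}$. They form a subdivision of $H$.
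\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $d\ge3$, and divide $[qr]^d$ into cubical blocks of side length $q$, indexed by $[r]^d$. For each subgraph $F$ of $[r]^d$, the union of the blocks indexed by vertices of $F$ contains $F\square K_q$ as a minor.
\end{lemma}

\begin{proof}
For $j\in[q]$, let $X_j$ be the union of the $d$ axis-parallel lines of $[q]^d$ through $(j,\dots,j)$. These sets are connected. They are disjoint, because a point of $X_j$ has at least $d-1>d/2$ coordinates equal to $j$. For $j<k$, join $(k,j,\dots,j)\in X_j$ to $(k,\dots,k,j)\in X_k$ by a shortest path. All points of this path have first coordinate $k$ and last coordinate $j$. Hence different paths are disjoint, and a path meets the sets $X_i$ only at its endpoints. Adding the interior of each path to $X_j$ gives a model of $K_q$. Place a translate of this model in each block. The copies of $X_j$ in adjacent blocks are adjacent, as required.
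\end{proof}

\begin{theorem}
\label{thm:main}
Let $d\ge3$ be fixed, and let $1\le m<n^d$. For every set $D$ of at most $m$ vertices, $[n]^d-D$ has a $d$-dimensional grid minor of side length $\Omega(\min\{n,n^d/m\})$. For some such set $D$, every $d$-dimensional grid minor has side length $O(\min\{n,n^d/m\})$.
\end{theorem}

\begin{proof}
Let $c$ be an integer bounding the load and congestion in Theorem~\ref{thm:embed}, and put $q=5c$ and $\mu=\min\{n,n^d/m\}$. Let $r$ be the largest power of two with $r\le\delta\mu/(4(2q)^d)$. If there is none, then $\mu=O(1)$ and a single undamaged vertex suffices.

As in~\cite{Epp}, we pass to a subgrid with at most average damage. The grid contains at least $(n/(2qr))^d$ disjoint subgrids of side length $qr$, so in one of them the number of damaged vertices is at most
$$m(2qr/n)^d\le(2qr)^d/\mu\le\delta r^{d-1}/4.$$
Divide this subgrid into blocks of side length $q$, and let $F$ be the subgraph of $[r]^d$ induced by the indices of the undamaged blocks. By Theorem~\ref{thm:embed}, $[r]^d$ embeds into $F$ with load and congestion at most $c$. By Lemmas~\ref{lem:product} and~\ref{lem:blocks}, it is a minor of $[n]^d-D$. Its side length is $r=\Omega(\mu)$.

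The upper bound is Eppstein's. For $k=\lceil dn^d/m\rceil$, delete every vertex that has a coordinate congruent to $-1$ modulo $k$. This deletes at most $m$ vertices, and each remaining component has fewer than $k^d$ vertices.
\end{proof}

For example, after $n^2$ deletions from an $n\times n\times n$ grid, the side length guaranteed by~\cite{Epp} is $\Omega(\sqrt n)$, and the side length guaranteed by Theorem~\ref{thm:main} is $\Omega(n)$.

\section{Shallow minors}
\label{sec:shallow}

The branch sets in Theorem~\ref{thm:main} have bounded average size, but some of them can be very long. For $d=2$, Eppstein showed that suitable damage limits grid minors of depth $\lambda$ to side length $O(n\sqrt{\lambda/m})$. His proof uses planar duality. We use a similar lattice of obstacles, and replace duality by the Hex theorem~\cite{Gal}: in any coloring of $[k]^d$ with $d$ colors, two opposite faces are joined by a monochromatic sequence whose consecutive terms differ by at most one in each coordinate. We also use the edge-isoperimetric inequality for grids~\cite{BolLea}: for fixed $t$, a set of $s$ vertices of $[k]^t$ with $1\le s\le k^t/2$ is left by $\Omega(s^{1-1/t})$ edges.

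\begin{theorem}
\label{thm:shallow}
Let $d\ge2$ be fixed, let $1\le m<n^d$, and let $\lambda\ge1$ be an integer. There is a set $D$ of at most $m$ vertices such that every $d$-dimensional grid minor of $[n]^d-D$ of depth $\lambda$ has side length
$$O\bigl(\lambda^{d-2}\,n\,(\lambda^{d-1}/m)^{1/d}\bigr).$$
\end{theorem}

\begin{proof}
Put $w=d(2\lambda+1)$ and $L=\lceil Cn(\lambda^{d-1}/m)^{1/d}\rceil$, where $C$ is a large constant. We must bound the side length by $O(\lambda^{d-2}L)$, which is trivial if $L\ge n$. If $L\le dw$, then $n^d/m\le L^d/\lambda^{d-1}=O(L)$, and the hyperplanes used in Theorem~\ref{thm:main} suffice. So assume that $dw<L<n$. The \emph{obstacles} are the translates of $[dw]^d$ by vectors in $L\mathbb Z^d$. Let $D$ consist of the grid vertices on their surfaces. Then $|D|\le(2n/L)^d\,2d(dw)^{d-1}\le m$ if $C$ is large enough.

Consider a model of $[k]^d$ of depth $\lambda$, with $k\ge12L$. It is connected and too large to fit inside an obstacle, so it avoids all of the obstacles. Let $f(x)$ be a center of the branch set $B_x$. Adjacent vertices have centers at distance at most $2\lambda+1$. Modulo $L$, some coordinate of $f(x)$ lies outside $[dw]$. So for some $j\in[d]$ the interval $[jw,(j+1)w)$ contains no coordinate of $f(x)$ modulo $L$. Give $x$ such a color $j$.

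For each $j$, the points with no coordinate in this interval modulo $L$ form cubes of side length $L-w$, at distance more than $w$ from each other. Consecutive terms of the sequence given by the Hex theorem have centers at distance at most $w$, so all of the centers of this sequence lie in one of these cubes. Enlarge that cube by $L$ in every direction to form a cube $R$, and let $S=\{x:f(x)\in R\}$. If an edge $xy$ of $[k]^d$ leaves $S$, then $B_x$ or $B_y$ meets the surface of $R$. Hence $O(L^{d-1})$ edges leave $S$.

On the other hand, cut $[k]^d$ into $k$ slices of dimension $d-1$, parallel to the two faces joined by the sequence. Each slice contains a term of the sequence, and $S$ contains all vertices within distance $L/(2\lambda+1)$ of that term. So each slice contains $\Omega((L/\lambda)^{d-1})$ vertices of $S$. Since $|S|\le(3L)^d\le k^d/4$, at least half of the slices are at most half filled by $S$. In each of these, $\Omega((L/\lambda)^{d-2})$ edges leave $S$. Thus $k(L/\lambda)^{d-2}=O(L^{d-1})$, which is the required bound.
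\end{proof}

For $d=2$ this recovers the planar bound. For bounded depth it gives $O(n/m^{1/d})$ in every dimension, which is tight because grid subgraphs of that size exist~\cite{Epp}. It also shows that, for $m=n^{d-1}$, a grid minor of linear side length can require depth $n^{\Omega(1)}$. We have not determined the optimal dependence on $\lambda$ when $d\ge3$.

\section{Lightly damaged hypercubes}
\label{sec:light}

We now let the dimension grow. Our plan is again to cut out a region that contains the damage and rebuild it elsewhere. However, a model of $Q_{d-1}$ in $Q_d$ has at most two vertices per branch set on average, so we can no longer afford to lose constant factors.

The \emph{size} of a graph is its number of vertices plus its number of edges. A vertex set is \emph{balanced} if it contains between one third and two thirds of the vertices. The following lemma is a form of a theorem of Krivelevich and Nenadov~\cite[Theorem~8.1]{Kri}, whose method goes back to Plotkin, Rao, and Smith~\cite{PloRaoSmi}. We include the argument because we assume expansion only for balanced sets.

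\begin{lemma}[Krivelevich and Nenadov]
\label{lem:universal}
There is a constant $c_1>0$ with the following property. Let $0<\alpha\le1$, and let $F$ be a $\nu$-vertex subgraph of $Q_d$ in which every balanced set is left by at least $\alpha\nu$ edges. Then every graph $H$ of size $h\le c_1\alpha^2\nu/d^3$ is a minor of $F$.
\end{lemma}

\begin{proof}
By splitting vertices into paths, we may assume that $H$ has maximum degree at most three and at most $2h$ vertices. We maintain a partition of $V(F)$ into a discarded set $A$, an unused set $U$, and the union $M$ of the branch sets of a model of an induced subgraph of $H$. At most $\alpha|A|$ edges will join $A$ to $U$. Start with $U=V(F)$. While the model is incomplete and $|A|<\nu/3$, perform the first applicable step below.
\begin{itemize}
\item If a branch set has no neighbor in $U$, move it to $A$.
\item If a nonempty set $S\subseteq U$ with $|S|\le|U|/2$ has at most $\alpha|S|$ edges to $U\setminus S$, move it to $A$.
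\item Otherwise, balls in $F[U]$ grow by a factor of $1+\alpha/d$ per step until they contain more than half of $U$. So $F[U]$ has diameter $O(d^2/\alpha)$. Choose a vertex of $H$ that is not in the model. Give it a branch set of $O(d^2/\alpha)$ vertices of $U$, adjacent to the at most three existing branch sets of its neighbors.
\end{itemize}
If $c_1$ is small, then $|M|\le\alpha\nu/(4d)$ throughout, and in particular $U$ is nonempty. Each step decreases $2|U|+|M|$, so the process ends. If it ends with $|A|\ge\nu/3$, then the last step leaves $|A|\le2\nu/3$. But then $A$ is balanced and is left by at most $\alpha|A|+d|M|<\alpha\nu$ edges, a contradiction.
\end{proof}

We will need to attach the rebuilt region at points that are not known in advance.

\begin{lemma}
\label{lem:router}
For each power of two $t\ge2$ there is a graph $\Lambda_t$ of size $O(t\log t)$, with $t$ distinguished vertices called ports, that has the following property. Let $H$ have size at most $t/2$, and assign distinct ports to some of its vertices. Then $H$ has a model in $\Lambda_t$ in which each assigned port belongs to the branch set of its vertex.
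\end{lemma}

\begin{proof}
The Bene\v{s} network with $2t$ inputs and $2t$ outputs has size $O(t\log t)$, and realizes every bijection from inputs to outputs by vertex-disjoint paths~\cite[Section~3.2]{Lei}. Let $t$ of the inputs be the ports, add a perfect matching on the other inputs, and add a path through all of the outputs. Give each vertex $v$ of $H$ its own interval of $\deg(v)+1$ outputs, and give each edge of $H$ its own matching edge. Route the two ends of the matching edge for $uv$ to the intervals of $u$ and $v$, and route each assigned port to the interval of its vertex. The branch set of $v$ consists of its interval and the paths routed to it.
\end{proof}

Let $\Gamma(S)$ denote the set of vertices outside $S$ that have a neighbor in $S$. We use the standard fact that a set $S$ containing at most half of the vertices of a hypercube is left by at least $|S|$ edges. In a hypercube of dimension at most $d$, it follows that $|\Gamma(S)|\ge|S|/d$.

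\begin{theorem}
\label{thm:codim1}
There is a constant $c>0$ such that, for every set $D$ of at most $c2^d/d^7$ vertices, $Q_d-D$ contains $Q_{d-1}$ as a minor.
\end{theorem}

\begin{proof}
We may assume that $m=|D|\ge1$, so that $d$ is large when $c$ is small. Let $G=Q_{d-2}$, with vertex set $V$ and $\nu=|V|$. Write the vertices of $Q_{d-1}$ as $(v,i)$ and those of $Q_d$ as $(v,i,j)$, where $v\in V$ and $i,j\in\{0,1\}$. Let $D'$ be the projection of $D$ onto $V$. Neighborhoods are taken in $G$.

\smallskip\noindent\emph{Choosing the region.}
Among the sets $A\supseteq D'$ with $|A|\le\nu/2$, choose one that minimizes $|\Gamma(A)|-|A|/(2d)$, and put $X=\Gamma(A)$. (This is a form of the pruning used in~\cite{Bag}.) The minimum is at most $dm$ and at least $|X|/2$. Hence $|X|\le2dm$ and $|A|\le2d^2m$. By minimality,
\begin{equation}
\label{eq:prune}
|\Gamma(S)|\ge|X|+\frac{|S\setminus A|}{2d}\qquad\text{whenever }A\subseteq S\text{ and }|S|\le\nu/2.
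\end{equation}

\smallskip\noindent\emph{Reserving room near its boundary.}
Put $q=2d+1$. We claim that there is a family $\mathcal P$ of $q|X|$ paths in $G-A$, from $X$ to distinct vertices outside $X$, with at most $q$ paths through each vertex. A cut in the corresponding flow problem is specified by a vertex set $Z$. Its capacity is $q|Z|+|R\setminus X|$, where $R$ is the set reachable from $X\setminus Z$ in $G-A-Z$. Note that $\Gamma(A\cup R)\subseteq Z$. If $|A\cup R|\le\nu/2$, then $|Z|\ge|X|$ by~\eqref{eq:prune}. Otherwise $|R\setminus X|\ge\nu/2-|A|-|X|\ge q|X|$. This proves the claim.

Choose $\mathcal P$ with minimum total length, and let $Y\supseteq X$ be the set of vertices that it covers. Every vertex of $Y\setminus X$ is the end of a path, since otherwise a path could be shortened to end there. So $|Y|\le(q+1)|X|=O(d^2m)$.

\smallskip\noindent\emph{Placing the network.}
Let $H$ be the subgraph of $Q_{d-1}$ induced by $(A\cup X)\times\{0,1\}$. Choose a power of two $t=O(d^3m)$ that is at least twice the size of $H$ and at least $2d|X|$. Then $\Lambda_t$ has size $O(d^4m)$. Only $O(d^3m)$ edges of $G$ meet $A\cup Y$, so $F=G-A-Y$ satisfies the hypothesis of Lemma~\ref{lem:universal} with $\alpha=1/4$. If $c$ is small, that lemma gives a model of $\Lambda_t$ in $F$. Let $W$ contain one vertex from the branch set of each port.

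\smallskip\noindent\emph{Linking the boundary to the ports.}
Let $J$ be the subgraph of $G\square K_2$ induced by
$$\bigl((V\setminus A)\times\{0\}\bigr)\cup\bigl(Y\times\{1\}\bigr).$$
We claim that $J$ contains $2|X|$ disjoint paths from $X\times\{0,1\}$ to $W\times\{0\}$. If not, Menger's theorem gives a separator $(Z_0\times\{0\})\cup(Z_1\times\{1\})$ with $|Z_0|+|Z_1|<2|X|$. Let $R_i$ be the set of $v$ for which $(v,i)$ is reachable from $X\times\{0,1\}$ after the separator is removed. Then $\Gamma(A\cup R_0)\subseteq Z_0$. The complement of $A\cup R_0$ contains $W$, so it has at least $2d|X|$ vertices, but it is left by at most $d|Z_0|<2d|X|$ edges. It must therefore contain more than half of $V$. Now~\eqref{eq:prune} shows that the surplus $s=|Z_0|-|X|$ is at least $|R_0|/(2d)$. Both $X$ and $R_1$ are contained in $R_0\cup Z_0$, so
$$|R_1\setminus X|\le|R_0|+|Z_0|-|X|\le qs.$$
Each path of $\mathcal P$ meets $Z_1$ or ends in $R_1\setminus X$. Hence $q|X|\le q|Z_1|+qs$, that is, $|Z_0|+|Z_1|\ge2|X|$. This contradiction proves the claim.

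\smallskip\noindent\emph{Assembling the model.}
Assign to each vertex of $X\times\{0,1\}$ the port reached by its path. By Lemma~\ref{lem:router}, $H$ has a model in $F$ in which the branch set of such a vertex contains $w$ if its path ends at $(w,0)$. We form the branch set of $(v,i)$ in $Q_d$ from the following pieces:
\begin{itemize}
\item the vertex $(v,i,0)$, if $v\notin A$;
\item the path of $(v,i)$, placed in $J\times\{1\}$, if $v\in X$;
\item the branch set of $(v,i)$ in the model of $H$, placed in $F\times\{1\}\times\{1\}$, if $v\in A\cup X$.
\end{itemize}
For $v\in X$ the path runs from $(v,i,1)$ to some $(w,0,1)$, so it connects the other two pieces. All pieces avoid $D$ because their projections avoid $A$, and they are disjoint because $F$ avoids $Y$. An edge of $Q_{d-1}$ with no endpoint in $A\times\{0,1\}$ is realized by pieces of the first kind. Every other edge belongs to $H$, and is realized by pieces of the third kind.
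\end{proof}

The dimension $d-1$ is optimal as soon as $D$ is nonempty.

\section{Heavily damaged hypercubes}
\label{sec:heavy}

For $d\ge2$ and $0<\epsilon<1$, let $\operatorname{loss}(d,\epsilon)$ be the least $k$ such that $Q_d-D$ has a $Q_{d-k}$ minor whenever $|D|\le\epsilon2^d$.

We first need to know how large a connected component must survive. For $\epsilon$ of order $\sqrt{(\log d)/d}$, this is the problem of the \emph{integrity} of the hypercube, which was recently settled in~\cite{Int}. We claim no novelty for the next lemma, but give a proof in the range that we need, using random restrictions as in~\cite{EKLM}. It relies on two classical results.

First, by Harper's theorem~\cite{Har}, a set containing between a quarter and a half of the vertices of $Q_t$ has $\Omega(2^t/\sqrt t)$ outside neighbors. Applying this to a union of components, we obtain a constant $c_2>0$ such that deleting at most a $c_2/\sqrt{t+1}$ fraction of $Q_t$ leaves a component with at least $2^t/4$ vertices. Second, let $x$ be a random vertex of $Q_d$, and obtain $y$ by resampling each coordinate independently with probability $p$. Bonami's hypercontractive inequality implies that $\Pr[x,y\in S]\le\mu^{2/(2-p)}\le\mu^{1+p/2}$ for every set $S$ of density $\mu$~\cite[Chapter~9]{ODo}.

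\begin{lemma}
\label{lem:component}
There is a constant $\epsilon_0>0$ such that, if $|D|\le\epsilon2^d$ and $\epsilon\le\epsilon_0$, then $Q_d-D$ has a component with at least $2^{d-O(1+\epsilon^2d)}$ vertices.
\end{lemma}

\begin{proof}
Put $\epsilon_0=c_2/8$ and $p=\min\{1,c_2^2/(128\epsilon^2d)\}$. Choose a random subcube by leaving each coordinate free with probability $p$ and fixing the others uniformly at random. Let $x$ and $y$ be independent random vertices of this subcube. With probability at least $1/2$, the subcube has dimension $t\le4pd$ and its damaged fraction is at most $4\epsilon$. In that case $4\epsilon\le c_2/\sqrt{t+1}$. So $x$ and $y$ lie in the same component of $Q_d-D$ with probability at least $1/32$. If the largest component has density $\mu$, then summing Bonami's bound over the components gives $\mu^{p/2}\ge1/32$. Thus $\mu\ge2^{-10/p}$.
\end{proof}

\begin{theorem}
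\label{thm:loss}
$\operatorname{loss}(d,\epsilon)=O(\log d+\epsilon^2d)$.
\end{theorem}

\begin{proof}
The loss is at most $d$, so we may assume that $d$ is large and $\epsilon\le\epsilon_0/2$. Suppose that $Q_g$ is not a minor of $Q_d-D$, where $g\le d$, and put $\alpha=d^{-3/2}$. The size of $Q_g$ is at most $d2^g$. By Lemma~\ref{lem:universal}, every subgraph of $Q_d-D$ with $\nu\ge d^72^g/c_1$ vertices has a balanced set that is left by fewer than $\alpha\nu$ edges. Split $Q_d-D$ recursively along such sets until all of the pieces are smaller than this threshold. Each vertex takes part in at most $2d$ splits, so at most $2d\alpha2^d$ edges are cut. Delete one endpoint of each cut edge, and apply Lemma~\ref{lem:component} with $\epsilon+2/\sqrt d$ in place of $\epsilon$. This gives $d^72^g/c_1\ge2^{d-O(1+\epsilon^2d)}$, and hence $d-g=O(\log d+\epsilon^2d)$.
\end{proof}

The term $\epsilon^2d$ is necessary because of a construction of Balogh, M\'esz\'aros, and Wagner~\cite{BalMesWag}, which we use with a different radius.

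\begin{lemma}
\label{lem:balls}
$\operatorname{loss}(d,\epsilon)\ge\Omega(\epsilon^2d)-O(1)$.
\end{lemma}

\begin{proof}
Put $u=\epsilon d/80$ and $r=\lfloor d/2-u\rfloor$. We may assume that $u\ge\sqrt d$. Order the vertices randomly, and assign each vertex to the first vertex within distance $r$ of it. Delete the vertices whose distance to their assigned vertex is exactly $r$. Adjacent survivors have the same assigned vertex, so each component lies in a ball of radius $r$. By Hoeffding's inequality it has at most $2^d\exp(-2u^2/d)$ vertices.

For $d/2-2u\le i\le r$ we have $\binom{d}{i-1}/\binom di\ge1-10u/d=1-\epsilon/8$. Since $2/\epsilon\le u$, it follows that $\binom d{r-j}\ge\frac12\binom dr$ for all integers $0\le j\le2/\epsilon$. So each vertex is deleted with probability $\binom dr/\sum_{i\le r}\binom di\le\epsilon$, and some ordering deletes at most $\epsilon2^d$ vertices.
\end{proof}

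The term $\log d$ has a different cause. In a model of a large hypercube most branch sets are small, and this forces many of its squares to follow squares of $Q_d$. We choose the damage so that too many of these squares lack their fourth corner.

\begin{theorem}
\label{thm:rigid}
$\operatorname{loss}(d,\epsilon)\ge\frac18\log(\epsilon d)-O(1)$.
\end{theorem}

\begin{proof}
Let $K=2^k$, with $k\ge0$ an integer, satisfy $CK^8\le\epsilon d$ for a large constant $C$. We find a set $D$ that excludes $Q_g$ as a minor, where $g=d-k\ge d/2$. Put $s=16K$, $L=64s^2$, and $p=\epsilon/(2L)$. Partition the coordinates of $Q_d$ into $L$ nonempty blocks, each of size at most $2d/L$. We write $e_a$ for the unit vector in direction $a$, and add vectors modulo two.

For each block $F$ there is a set $D_F\subseteq\{0,1\}^F$ of density at most $2p$ such that, for all $u\in\{0,1\}^F$ and $R\subseteq F$,
\begin{equation}
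\label{eq:random}
\bigl|\{\{a,b\}\subseteq R:a\ne b,\ u+e_a+e_b\in D_F\}\bigr|\ge\frac p2\binom{|R|}{2}-3|F|.
\end{equation}
To see this, include each point independently with probability $p$. The left side is then a binomial variable $\xi$ with mean $\mu=p\binom{|R|}2$, and $\mathbb E\exp(-\xi)\le\exp(-\mu/2)$. So~\eqref{eq:random} fails with probability at most $\exp(-3|F|)$ for each of the $4^{|F|}$ choices of $u$ and $R$. These probabilities sum to less than $1/2$, and the density exceeds $2p$ with probability at most $1/2$. Let $D$ consist of the vertices whose restriction to some block $F$ belongs to $D_F$. Then $|D|\le\epsilon2^d$.

Suppose that $Q_g$ has a model in $Q_d-D$, so that $\sum_x|B_x|\le K2^g$. For each edge $xy$ of $Q_g$, fix an edge of $Q_d$ between $B_x$ and $B_y$, and call its direction $\pi(xy)$. Let $I(x)$ be the set of coordinates that are not constant on $B_x$. Since $B_x$ is connected, $|I(x)|<|B_x|$. Call $x$ \emph{small} if $|B_x|\le s$. All but at most $2^g/16$ vertices are small. At a small vertex, at most $s$ edges have any given value of $\pi$.

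Call $xy$ \emph{regular} if $x$ and $y$ are small and the block containing $\pi(xy)$ is disjoint from $I(x)\cup I(y)$. At a small vertex $x$, at most $s^2\cdot2d/L\le g/16$ edges have their direction in a block that meets $I(x)$. So at most $g2^g/8$ edges are irregular, and the average number of regular edges at a vertex is at least $3g/4\ge d/4$. Let $R(x,F)$ be the set of directions in $F$ of the regular edges at $x$. Averaged over all $x$ and $F$, its size is at least $d/(4sL)\ge2$. By convexity,
$$\sum_{x,F}\binom{|R(x,F)|}2\ge2^gL\cdot\frac14\Bigl(\frac d{4sL}\Bigr)^2=\frac{2^gd^2}{L^2}.$$
If $R(x,F)$ is nonempty, then all vertices of $B_x$ have the same restriction $u$ to $F$. Call $(x,\{a,b\})$ a \emph{blocked corner} if $a$ and $b$ are distinct elements of some $R(x,F)$ and $u+e_a+e_b\in D_F$. By~\eqref{eq:random}, the number of blocked corners is at least
\begin{equation}
\label{eq:corners}
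2^gd\Bigl(\frac{\epsilon d}{4L^3}-3\Bigr).
\end{equation}

For each blocked corner, choose regular edges $xy_a$ and $xy_b$ with directions $a$ and $b$. Let $w$ be the fourth vertex of the square that they span in $Q_g$. The branch sets of $y_a$ and $y_b$ restrict on $F$ to $u+e_a$ and $u+e_b$. We claim that
$$a\in I(w)\cup\{\pi(y_aw)\}\qquad\text{or}\qquad b\in I(w)\cup\{\pi(y_bw)\}.$$
Otherwise, every vertex of $B_w$ agrees with $B_{y_a}$ in coordinate $a$ and with $B_{y_b}$ in coordinate $b$. The edge from $B_{y_a}$ to $B_w$ must then have direction $b$. Its endpoint in $B_w$ restricts on $F$ to $u+e_a+e_b$, and so is damaged. This proves the claim.

Thus each blocked corner gives a path $xyw$ in $Q_g$ with $y$ small and $\pi(xy)\in I(w)\cup\{\pi(yw)\}$. The path determines its square, and therefore the blocked corner. Given $w$, there are at most $d$ choices for $y$, then at most $|B_w|$ choices for $\pi(xy)$, and then at most $s$ choices for $x$. So there are at most $dsK2^g$ blocked corners. Comparing this with~\eqref{eq:corners} gives $\epsilon d\le4L^3(sK+3)=O(K^8)$, a contradiction when $C$ is large.
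\end{proof}

\begin{corollary}
For every fixed $\eta>0$, all sufficiently large $d$, and $d^{-1+\eta}\le\epsilon<1$, we have $\operatorname{loss}(d,\epsilon)=\Theta(\log d+\epsilon^2d)$, with constants depending only on $\eta$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:loss}. The lower bound is the average of the bounds in Lemma~\ref{lem:balls} and Theorem~\ref{thm:rigid}.
\end{proof}

By Theorems~\ref{thm:codim1} and~\ref{thm:rigid}, the number of deletions that an $N$-vertex hypercube can withstand, while keeping a hypercube minor with $\Omega(N)$ vertices, lies between $\Omega(N/\log^7N)$ and $O(N/\log N)$. The correct power of the logarithm remains open.

\end{document}
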